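\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{\ge 0}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kinf}{\mathcal{K}_\infty}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LV}{\mathcal{L}[V]}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\frob}[1]{|#1|_{\mathrm{F}}}
\newcommand{\dist}[1]{|#1|_{\U}}

\title{A short proof of $p$th moment noise-to-state stability\\
under convex dissipation}
\author{Claude}
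\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  This note gives a short proof of the theorem of Mateos-N\'u\~nez and
  Cort\'es that bounds the mean of a noise-dissipative Lyapunov
  function along the solutions of a stochastic differential equation
  with persistent noise. We replace the convex dissipation rate by its
  supporting line along the curve that is claimed as the upper bound.
  The dissipation inequality becomes linear, and an integrating factor
  finishes the proof. The argument needs no comparison principle and no
  regularity of the mean as a function of time. It also removes a
  factor of two from each gain and allows a discontinuous noise
  covariance. Noise-to-state stability in probability and in $p$th
  moment with respect to a closed set follows.
\end{abstract}

\section{Introduction}\label{sec:intro}

When the noise in a stochastic differential equation (SDE) stays active
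at the equilibria of the drift, one cannot expect the state to converge
to them. Noise-to-state stability (NSS) asks instead for a bound made of
a fading contribution from the initial condition and a residual
contribution from the noise. Mateos-N\'u\~nez and
Cort\'es~\cite{MC} obtained such a bound for $\E[V(x(t))]$ whenever
$V\ge0$ satisfies
\[
  \LV(x,t)\le-\alpha(V(x))+\sigma(\frob{\Sigma(t)})
\]
with a convex rate $\alpha\in\Kinf$. Here $\mathcal{L}$ is the generator
and $\Sigma$ scales the noise. This is their main theorem,
\cite[Theorem~3.6]{MC}, and their stability criteria rest on it. Our
purpose is to show that the usual proof for linear $\alpha$ covers every
convex $\alpha$ after one additional inequality.

\emph{Literature review:} NSS goes back to Deng and
Krsti\'c~\cite{DK}, and the bound for linear rates
is~\cite[Theorem~4.1]{DKW}. For a linear rate $\alpha(v)=av$, it is
standard to apply It\^o's formula to $e^{at}V$, localize, and use
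Fatou's lemma; see, e.g., \cite[Appendix~C.4]{DD}. For convex rates, the
proof in~\cite{MC} studies the function $t\mapsto\E[V(x(t))]$. It
derives an integral inequality for this function with the help of
Jensen's inequality, argues that the function is continuous, bounds its
Dini derivative, invokes a comparison principle, and finally estimates
the solutions of the comparison system. Jensen's inequality and a scalar
differential inequality are also the method of~\cite{YZ} for random
delay systems. More recently, \cite{CJS} treats nonconvex rates for
proper $V$ by decomposing the paths into excursions, with conclusions in
probability, and~\cite{MNGPT} gives moment bounds with inputs in the
exponential case. In the theory of Markov processes, concave rates are
handled by composing $V$ with a time-dependent nonlinear
function~\cite{DFG,Sar}. A nonlinear change of Lyapunov function is also
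used for superlinear drifts in~\cite{KP}.

The device we use is classical in other settings. Bounding the solution
of a convex differential equation through the linear equations given by
its tangent lines is the quasilinearization method of Bellman and
Kalaba~\cite{Kal,BK}. Linearization followed by an integrating factor is
also a standard tool for backward SDEs~\cite{EPQ}. We claim no novelty
for these ideas, only for their use to shorten the proof of the theorem
of~\cite{MC}. We are not aware of an earlier proof of it along these
lines.

\emph{Statement of contributions:} We prove \cite[Theorem~3.6]{MC} from
two elementary properties of convex functions, one application of
It\^o's formula, and Fatou's lemma. The key step is
inequality~\eqref{eq:key} below, and expectations appear only in the last
step. The resulting estimate is stronger than the original: the
transient runs twice as fast, the argument of the noise gain is halved,
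and $\Sigma$ need not be continuous. We then recover the stability
criteria of \cite[Corollary~3.9]{MC}. No result of~\cite{MC} is used. The
separate study of proper functions in \cite[Section~4]{MC} is outside our
scope.

\emph{Organization:} Section~\ref{sec:prelim} fixes the notation and
collects the standard facts we need. Section~\ref{sec:nss} contains the
theorem, its proof, and its consequences. Section~\ref{sec:conclusions}
closes the note.

\section{Preliminary notions}\label{sec:prelim}

This section lists everything that the proof takes as known.

\subsection{Notational conventions}

We write $\frob{A}$ for the Frobenius norm of a matrix, $\dist{x}$ for
the Euclidean distance from $x$ to a set $\U\subseteq\R^n$, and
$s\wedge t$ for $\min\{s,t\}$. A continuous, strictly increasing function
$\Rp\to\Rp$ that vanishes at $0$ is of class $\K$, and of class $\Kinf$
if it is also unbounded. A continuous function $\mu:\Rp\times\Rp\to\Rp$
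is of class $\KL$ if each $\mu(\cdot,s)$ is of class $\K$ and each
$\mu(r,\cdot)$ decreases to $0$.

\subsection{Convex comparison functions}\label{sec:convex}

Let $\alpha\in\Kinf$ be convex; equivalently, let $\alpha^{-1}\in\Kinf$
be concave. The right derivative $\alpha'$ is finite, nonnegative and
nondecreasing on $\Rp$, and
\begin{align}
  \alpha(v)&\ge\alpha(u)+\alpha'(u)(v-u), && u,v\ge0,\label{eq:support}\\
  \alpha(r+s)&\ge\alpha(r)+\alpha(s), && r,s\ge0.\label{eq:superadd}
\end{align}
The first inequality says that the graph lies above its supporting
lines. For the second, assume $r+s>0$ and add the inequalities
$\alpha(r)\le\frac{r}{r+s}\alpha(r+s)$ and
$\alpha(s)\le\frac{s}{r+s}\alpha(r+s)$, which hold by convexity because
$\alpha(0)=0$.

We denote by $\beta(r,s)$ the value at time $s$ of the solution of
\begin{equation}\label{eq:flow}
  \dot y=-\alpha(y),\qquad y(0)=r\ge0.
\end{equation}
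The function $\beta$ is well defined and of class $\KL$
(cf.~\cite[Lemma~4.4]{Kh}). Indeed, $\alpha$, extended by zero to the
negative axis, is locally Lipschitz. Hence solutions are unique, depend
continuously on $r$, and never cross. Since $y\equiv0$ is a solution, a
solution with $r>0$ stays positive and decreases. It therefore exists for
all $s\ge0$ and tends to a zero of $\alpha$ in $\Rp$, which must be $0$.

\subsection{Stochastic differential equations}\label{sec:sde}

On a filtered probability space satisfying the usual conditions and
carrying an $m$-dimensional Brownian motion $B$, consider
\begin{equation}\label{eq:sde}
  \dd x(t)=f(x(t),t)\,\dd t+G(x(t),t)\Sigma(t)\,\dd B(t),
  \qquad x(t_0)=x_0\in\R^n.
\end{equation}
The maps $f$, $G$, $\Sigma$ are measurable, with values in $\R^n$,
$\R^{n\times q}$, $\R^{q\times m}$, and $\Sigma$ is essentially locally
bounded. We set
\[
  \|\Sigma\|_t\triangleq\operatorname*{ess\,sup}_{t_0\le s\le t}
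  \frob{\Sigma(s)},\qquad \|\Sigma\|_{t_0}\triangleq0 .
\]
A solution is a continuous adapted process on $[t_0,\infty)$ that
satisfies~\eqref{eq:sde} in integral form, with $f(x(t),t)$ locally
integrable and $G(x(t),t)$ locally square integrable in $t$, almost
surely. Lipschitz and growth conditions are imposed in
\cite[Assumption~2.1]{MC} to obtain a unique solution. Our results hold
for any solution, so we do not need these conditions.

For $V\in C^2(\R^n)$, the generator is
\[
  \LV(x,t)\triangleq\nabla V(x)^{T}f(x,t)+\tfrac12\operatorname{trace}
  \big(\Sigma(t)^TG(x,t)^T\nabla^2V(x)G(x,t)\Sigma(t)\big).
\]
Let $a$ be a bounded measurable deterministic function and
$\rho(t)=\exp\int_{t_0}^ta(s)\,\dd s$. It\^o's formula and the product
rule~\cite[Chapter~1]{Mao} give, almost surely for all $t\ge t_0$,
\begin{equation}\label{eq:ito}
  \rho(t)V(x(t))=V(x_0)+\int_{t_0}^t\rho(s)
  \big(\LV(x(s),s)+a(s)V(x(s))\big)\,\dd s+M(t),
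\end{equation}
where $M(t)=\int_{t_0}^t\rho\,\nabla V^TG\Sigma\,\dd B$ is a continuous
local martingale starting at $0$. In particular, there are stopping times
$\tau_k\uparrow\infty$ such that $\E[M(T\wedge\tau_k)]=0$ for all $k$ and
all $T\ge t_0$.

\section{Noise-to-state stability via supporting lines}\label{sec:nss}

We first recall the stability notions and the Lyapunov functions
of~\cite{MC}. We then bound the mean of the Lyapunov function and deduce
the stability of the system.

\begin{definition}[NSS with respect to a set]
  Let $\U\subseteq\R^n$ and $p>0$. The system~\eqref{eq:sde} is
  \emph{NSS in probability} with respect to $\U$ if to each $\epsilon>0$
  there correspond $\mu\in\KL$ and $\theta\in\K$ with
  \[
    \Prob\big\{\dist{x(t)}^p>\mu(\dist{x_0},t-t_0)
    +\theta(\|\Sigma\|_t)\big\}\le\epsilon .
  \]
  It is \emph{$p$th moment NSS} with respect to $\U$ if some $\mu\in\KL$
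  and $\theta\in\K$ satisfy
  \[
    \E\big[\dist{x(t)}^p\big]\le\mu(\dist{x_0},t-t_0)
    +\theta(\|\Sigma\|_t).
  \]
  Both inequalities are required for every $x_0\in\R^n$ and $t\ge t_0$.
\end{definition}

\begin{definition}[Noise-dissipative Lyapunov function]\label{def:nd}
  We call $V\in C^2(\R^n;\Rp)$ a \emph{noise-dissipative Lyapunov
  function} for~\eqref{eq:sde} if, for some continuous $W:\R^n\to\Rp$,
  some $\sigma\in\K$, and some concave $\eta\in\Kinf$,
  \[
    V(x)\le\eta(W(x)),\qquad
    \LV(x,t)\le-W(x)+\sigma(\frob{\Sigma(t)})
  \]
  hold on $\R^n\times[t_0,\infty)$.
\end{definition}

From now on, $\alpha\triangleq\eta^{-1}$, which is convex, and $\beta$ is
the associated flow~\eqref{eq:flow}. Since $W\ge\alpha(V)$,
Definition~\ref{def:nd} implies
\begin{equation}\label{eq:diss}
  \LV(x,t)\le\sigma(\frob{\Sigma(t)})-\alpha(V(x)).
\end{equation}
The next result contains \cite[Theorem~3.6]{MC} as its last assertion.

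\begin{theorem}[Bound on the mean of a noise-dissipative Lyapunov
  function]\label{th:main}
  Let $V$ be a noise-dissipative Lyapunov function for~\eqref{eq:sde}.
  Then every solution satisfies, for all $T\ge t_0$,
  \begin{equation}\label{eq:main}
    \E[V(x(T))]\le\beta\big(V(x_0),T-t_0\big)
    +\eta\big(\sigma(\|\Sigma\|_T)\big).
  \end{equation}
  In particular, if $\Sigma$ is continuous, then
  \begin{equation}\label{eq:original}
    \E[V(x(T))]\le\tilde\mu\big(V(x_0),T-t_0\big)
    +\eta\Big(2\sigma\big(\max_{t_0\le s\le T}\frob{\Sigma(s)}\big)\Big),
  \end{equation}
  where $\tilde\mu\in\KL$ is the well-defined flow of
  $\dot y=-\frac12\eta^{-1}(y)$.
\end{theorem}

\begin{proof}
  Fix $T$, let $d\triangleq\sigma(\|\Sigma\|_T)$, and define
  \[
    u(t)\triangleq\beta\big(V(x_0),t-t_0\big)+\eta(d),\qquad
    a(t)\triangleq\alpha'(u(t)),\qquad
    \rho(t)\triangleq\exp\int_{t_0}^ta(s)\,\dd s .
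  \]
  The function $a$ is nonnegative and nonincreasing, hence bounded and
  measurable. We have to show that $\E[V(x(T))]\le u(T)$.

  By~\eqref{eq:superadd} and~\eqref{eq:flow}, we have
  $\alpha(u)\ge\alpha(\beta)+d=-\dot u+d$. Combining this
  with~\eqref{eq:support} gives
  \begin{equation}\label{eq:key}
    d-\alpha(v)+a(t)v\;\le\;\dot u(t)+a(t)u(t)
    \qquad\text{for all }v\ge0,\ t\ge t_0.
  \end{equation}
  The right-hand side equals $(\rho u)'/\rho$ almost everywhere. The
  choice $v=0$ shows that the absolutely continuous function $\rho u$ is
  nondecreasing. The choice $v=V(x)$, together with~\eqref{eq:diss},
  shows that $\rho\,(\LV+aV)\le(\rho u)'$ for all $x$ and almost every
  $t\in[t_0,T]$. Since $V(x_0)\le u(t_0)$, formula~\eqref{eq:ito} yields
  \begin{equation}\label{eq:pathwise}
    0\le\rho(t)V(x(t))\le\rho(t)u(t)+M(t)\le\rho(T)u(T)+M(t),
    \qquad t\in[t_0,T].
  \end{equation}
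  Evaluate this at $t=T\wedge\tau_k$, take expectations, and let
  $k\to\infty$. Fatou's lemma gives
  $\rho(T)\,\E[V(x(T))]\le\rho(T)u(T)$, which is~\eqref{eq:main}.

  Finally, \eqref{eq:original} follows because
  $\tilde\mu(r,s)=\beta(r,s/2)\ge\beta(r,s)$ and $\eta$, $\sigma$ are
  increasing.
\end{proof}

\begin{remark}[What the argument avoids]
  A proof by comparison must establish an inequality for $\E[V(x(t))]$
  between arbitrary pairs of times. It must then either prove that this
  function is continuous or supply a comparison lemma for discontinuous
  functions. The point is delicate: the majorant used in~\cite{MC} to
  obtain continuity by dominated convergence comes from an inequality
  between expectations, and it need not hold pathwise. Here the question
  does not arise. The slope $a$ is deterministic and chosen in advance,
  and the mean is examined only at time $T$, where its finiteness is part
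  of the conclusion.
\end{remark}

\begin{remark}[Solutions with a finite lifetime]
  The proof does not depend on global existence either. If a solution is
  defined only before an explosion time $\zeta$, take localizing times
  $\tau_k\uparrow\zeta$ with $\tau_k<\zeta$. Fatou's lemma applied
  to~\eqref{eq:pathwise} then bounds
  $\E[V(x(T))\mathbf{1}_{\{T<\zeta\}}]$ by the right-hand side
  of~\eqref{eq:main}.
\end{remark}

\begin{example}[Sharpness of the gains]
  Consider the scalar equation $\dd x=-\frac12x\,\dd t+c\,\dd B$ with
  $t_0=0$, $\Sigma\equiv c$, and $V(x)=x^2$. Then $\LV=-V+c^2$, so we can
  take $\eta(r)=r$ and $\sigma(r)=r^2$. The exact mean is
  \[
    \E[V(x(T))]=x_0^2e^{-T}+c^2(1-e^{-T}).
  \]
  The bound~\eqref{eq:main} is $x_0^2e^{-T}+c^2$, whereas
  \eqref{eq:original} is $x_0^2e^{-T/2}+2c^2$. Thus~\eqref{eq:main} is an
  equality for $c=0$ and becomes one as $T\to\infty$. Neither of its terms
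  can be multiplied by a constant smaller than one in general.
\end{example}

To pass from $V$ to the state, one compares $V$ with the distance to a
set.

\begin{definition}[NSS-Lyapunov functions]
  Let $\U\subseteq\R^n$ be closed. A noise-dissipative Lyapunov function
  $V$ is a \emph{strong NSS-Lyapunov function in probability} with
  respect to $\U$ if
  \[
    \alpha_1(\dist{x}^p)\le V(x)\le\alpha_2(\dist{x}^p),\qquad x\in\R^n,
  \]
  for some $p>0$ and $\alpha_1,\alpha_2\in\Kinf$. It is a \emph{$p$th
  moment NSS-Lyapunov function} with respect to $\U$ if $\alpha_1$ can be
  chosen convex.
\end{definition}

The following deduction is that of \cite[Corollary~3.9]{MC}, and we
include it for completeness. The gains stated there have $\tilde\mu$ and
$2\sigma$ in place of $\beta$ and $\sigma$. They are at least as large as
ours, so they are valid as well.

\begin{corollary}[NSS in probability and in $p$th moment]
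  Let $V$ be a strong NSS-Lyapunov function in probability with respect
  to $\U$. For $\epsilon>0$, put
  \[
    \mu_\epsilon(r,s)\triangleq
    \alpha_1^{-1}\big(\tfrac2\epsilon\beta(\alpha_2(r^p),s)\big),\qquad
    \theta_\epsilon(r)\triangleq
    \alpha_1^{-1}\big(\tfrac2\epsilon\eta(\sigma(r))\big).
  \]
  \begin{enumerate}
  \item The system~\eqref{eq:sde} is NSS in probability with respect to
    $\U$, with gains $\mu_\epsilon$ and $\theta_\epsilon$.
  \item If $\alpha_1$ is convex, the system is $p$th moment NSS with
    respect to $\U$, with gains $\mu_1$ and $\theta_1$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  By composition, $\mu_\epsilon\in\KL$ and $\theta_\epsilon\in\K$. Fix
  $t\ge t_0$ and set
  \[
    X\triangleq\alpha_1(\dist{x(t)}^p),\qquad
    c_1\triangleq\beta\big(\alpha_2(\dist{x_0}^p),t-t_0\big),\qquad
    c_2\triangleq\eta\big(\sigma(\|\Sigma\|_t)\big).
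  \]
  Theorem~\ref{th:main} gives $\E[X]\le c_1+c_2$. Since
  $c_1+c_2\le2\max\{c_1,c_2\}$,
  \begin{equation}\label{eq:split}
    \alpha_1^{-1}\big((c_1+c_2)/\epsilon\big)
    \le\mu_\epsilon(\dist{x_0},t-t_0)+\theta_\epsilon(\|\Sigma\|_t).
  \end{equation}
  Markov's inequality gives $\Prob\{X>(c_1+c_2)/\epsilon\}\le\epsilon$;
  this also holds when $c_1+c_2=0$, because then $X=0$ almost surely.
  With~\eqref{eq:split}, this proves~(i). If $\alpha_1$ is convex,
  Jensen's inequality gives
  $\E[\dist{x(t)}^p]=\E[\alpha_1^{-1}(X)]\le\alpha_1^{-1}(c_1+c_2)$, and
  (ii) follows from~\eqref{eq:split} with $\epsilon=1$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have reproved the NSS theorem of~\cite{MC}, with smaller gains and
fewer hypotheses. As noted in \cite[Remark~3.4]{MC}, the Hessian term in
the generator obstructs the deterministic technique of rescaling $V$ to
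make its dissipation linear. Inequality~\eqref{eq:key} achieves linear
dissipation with $V$ unchanged, by letting the coefficients depend on
time. The dynamics enter only through the
decomposition~\eqref{eq:ito}, so the same argument applies to other
processes for which that decomposition and~\eqref{eq:diss} hold.

\end{document}
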